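\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title{Boundary singularities of minimizing biharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study maps from a bounded, smooth domain $\Omega\subset\R^n$ ($n\ge5$) to a compact manifold that minimize the Hessian energy among all maps with the same boundary values. We show that the boundary regularity theorem of Schoen and Uhlenbeck fails for this problem: in dimension five there are a domain, a target and an open set of smooth boundary values for which every minimizer is discontinuous at a boundary point. We also prove the optimal substitute. For every domain and target, the singular set of a minimizer in $\overline\Omega$ has dimension at most $n-5$, and is finite if $n=5$. For stationary solutions it has zero $(n-4)$-dimensional measure.
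\end{abstract}

\section{Introduction}

Throughout, $n\ge5$, $\Omega\subset\R^n$ is a bounded, smooth domain, and $N\subset\R^L$ is a compact, smooth submanifold without boundary. We write $\mathbb P(q)$ for the orthogonal projection onto $T_qN$ and $\pi_N$ for the nearest point projection onto $N$. Extrinsic biharmonic maps are the critical points of
$$E_2(u)=\int_\Omega|\Delta u|^2,\qquad u\in W^{2,2}(\Omega,N).$$
The singular set $\mathcal S(u)$ consists of the points of $\overline\Omega$ that have no neighborhood in $\overline\Omega$ on which $u$ is smooth.

In the interior, the theory runs parallel to that of harmonic maps. Chang, Wang and Yang \cite{CWY} proved that stationary biharmonic maps into spheres are smooth off an $\HH^{n-4}$-null set. Wang \cite{W} treated all targets, and Struwe \cite{St} gave another proof. For minimizers, Scheven \cite{Sc} lowered the dimension of the singular set to $n-5$; see also Breiner and Lamm \cite{BL}.

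At the boundary the model result is due to Schoen and Uhlenbeck \cite{SU}: a map that minimizes the Dirichlet energy for given smooth boundary values is smooth near $\partial\Omega$. For $E_2$, the known results prescribe both $u$ and $\partial u/\partial\nu$ on $\partial\Omega$. Following the four-dimensional work \cite{LW}, Gong, Lamm and Wang \cite{GLW} obtained partial regularity up to the boundary under the assumption of a boundary monotonicity inequality. Under the same assumption Mazowiecka \cite{Mz} showed that minimizers have no boundary singularities, and Altuntas \cite{Al} proved the inequality. Altuntas and Scheven \cite{AS} extended full boundary regularity to a class of critical points, for targets without biharmonic spheres or half-spheres.

Here we prescribe only the boundary values, as in \cite{SU}. For $\phi\in C^\infty(\partial\Omega,N)$ let
$$W_\phi=\big\{u\in W^{2,2}(\Omega,N):\ u=\phi\ \text{on}\ \partial\Omega\big\}.$$
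If $W_\phi\ne\emptyset$, then $E_2$ has a minimizer in $W_\phi$, by the $W^{2,2}$ estimate for the Laplacian. Formally it solves the Navier, or hinged, problem
$$\Delta^2u\perp T_uN\ \text{ in }\Omega,\qquad u=\phi\ \text{ and }\ \Delta u\perp T_uN\ \text{ on }\partial\Omega.$$
Our main result is that full boundary regularity fails for these minimizers, and that the failure is stable.

\begin{theorem}\label{main}
There exist a bounded, smooth domain $\Omega\subset\R^5$, a compact, smooth five-dimensional manifold $N\subset\R^{18}$ without boundary, and a nonempty $C^3$-open set $\mathcal U\subset C^\infty(\partial\Omega,N)$ with the following property. For every $\phi\in\mathcal U$ the class $W_\phi$ is nonempty, and every minimizer of $E_2$ in $W_\phi$ is discontinuous at some point of $\partial\Omega$.
\end{theorem}

To say what remains true, we introduce a notion of stationarity. For a vector field $X$ put
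$$\Q(u,X)=\int\Big(|\Delta u|^2\,{\rm div}X-4\,\Delta u\cdot u_{jl}\,\partial_jX^l-2\,\Delta u\cdot u_l\,\Delta X^l\Big).$$

\begin{definition}
A map $u\in W_\phi$ is Navier stationary if the following two conditions hold.

\noindent (i) $\int_\Omega\Delta u\cdot\Delta V=0$ for all $V\in W^{2,2}\cap W^{1,2}_0\cap L^\infty(\Omega,\R^L)$ with $V\in T_uN$ a.e.

\noindent (ii) If $X\in C^\infty(\overline\Omega,\R^n)$ is tangent to $\partial\Omega$, and $Z\in C^\infty(\overline\Omega\times N,\R^L)$ satisfies $Z(x,q)\in T_qN$ everywhere and $Z(x,\phi(x))=d\phi(X)$ on $\partial\Omega$, then
\begin{equation}\label{stat}
\Q(u,X)=-2\int_\Omega\Delta u\cdot\Delta\big(Z(x,u)\big).
\end{equation}
\end{definition}

Minimizers are Navier stationary. For (i), differentiate $E_2(\pi_N(u+tV))$. For (ii), move the graph of $u$ by the flow of $(X,Z)$ on $\overline\Omega\times N$, which preserves the graph of $\phi$.

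\begin{theorem}\label{reg}
Let $n\ge5$, and let $\Omega$, $N$ and $\phi\in C^\infty(\partial\Omega,N)$ be arbitrary.

\noindent (a) If $u\in W_\phi$ is Navier stationary, then $\HH^{n-4}(\mathcal S(u))=0$.

\noindent (b) If $u$ minimizes $E_2$ in $W_\phi$, then $\mathcal S(u)\subset\overline\Omega$ has Hausdorff dimension at most $n-5$. It is finite if $n=5$.
\end{theorem}

The proof of Theorem \ref{reg} is local. The local bound $n-5$ is attained on the boundary in every dimension, even for a flat boundary and constant data. Write $\R^n_+=\{x_n\ge0\}$.

\begin{corollary}\label{cone}
For the target $N$ of Theorem \ref{main} there is a nonconstant map $\psi\in C^\infty(\R^5_+\setminus\{0\},N)$, homogeneous of degree zero and constant on $\partial\R^5_+$, that minimizes $E_2$ under all compactly supported changes preserving the boundary values. Regarded as a map on $\R^{n-5}\times\R^5_+$ it is again minimizing, and its singular set is an $(n-5)$-plane in the boundary.
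\end{corollary}

\begin{remark}
The domain in Theorem \ref{main} is diffeomorphic to $T^4\times(0,1)$, and the embedding of the target is built for the purpose. We do not know whether boundary singularities occur for minimizers on a ball, or for minimizers into a round sphere.
\end{remark}

The target in Theorem \ref{main} is a very thin neighborhood of a segment of length about $\Lambda\gg1$, finely corrugated near one end. Topology forces a singularity, and around it the map must cover the corrugated part. At an interior point this needs energy density of order $\Lambda^{9/4}$. From the boundary, where $\partial u/\partial\nu$ is free, the map can start along the segment at full speed, and energy of order $\Lambda^2$ is enough. To turn this comparison into a proof we need a boundary monotonicity inequality whose constants do not see the curvature of $N$.

The paper is arranged as follows. That inequality is derived in \S2. In \S3 we prove a boundary decay lemma and Theorem \ref{reg}(a). In \S4 we exclude concentration of energy at the boundary and prove Theorem \ref{reg}(b). Theorem \ref{main} and Corollary \ref{cone} are proved in \S5.

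\medskip
We fix some notation. Let $\Omega_r(x)=\Omega\cap B_r(x)$ and
$$\Theta_f(x,r)=r^{4-n}\int_{\Omega_r(x)}\big(|\nabla^2f|^2+r^{-2}|\nabla f|^2\big).$$
For functions defined on full balls the integral is taken over $B_r(x)$. For $x\in\overline\Omega$ and $r$ small in terms of $\Omega$, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
r^{4-n}\int_{\Omega_r(x)}|\nabla f|^4\le C\|f\|^2_{L^\infty(\Omega_r(x))}\Theta_f(x,r).
\end{equation}
Applying the density theorem of \cite[\S2.4]{EG} to $|\nabla^2f|^2+|\nabla f|^4$, we get for $f\in W^{2,2}\cap L^\infty$
\begin{equation}\label{ae}
\lim_{r\downarrow0}\Theta_f(x,r)=0\quad\text{for }\HH^{n-4}\text{-a.e. }x.
\end{equation}
We use the following interior results.

\smallskip
\noindent{\bf (A)} (\cite{W,St}; see also \cite{Sc} and \cite[\S4]{BL}.) There are $\epsilon_0>0$ and $C_k$, depending on $n$ and $N$, such that a stationary biharmonic map on $B_r(x)$ with $\Theta_u(x,r)\le\epsilon_0$ is smooth on $B_{r/2}(x)$, with $r^k|\nabla^ku|\le C_k$ there.

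\smallskip
\noindent{\bf (B)} (\cite[Theorems 1.1 and 1.5]{Sc}, \cite[\S4]{BL}.) The interior singular set of a minimizing biharmonic map has dimension at most $n-5$, and is locally finite if $n=5$. A sequence of minimizing biharmonic maps that is bounded in $W^{2,2}$ has a subsequence converging strongly in $W^{2,2}_{\rm loc}$.

\section{Boundary monotonicity inequality}

Let $u\in W_\phi$ be Navier stationary. Extend $\phi$ to a collar of $\partial\Omega$ so that it is constant along normals. We say that $u$ satisfies $({\rm H}_K)$ if $|\nabla\phi|+|\nabla^2\phi|\le K$ in the collar, and there are smooth fields $Z_j(x,q)\in T_qN$, $1\le j\le n$, with $Z_j(x,\phi(x))=\partial_j\phi(x)$, such that $\xi_j=Z_j(x,u)$ obeys
\begin{equation}\label{HK}
|\xi_j|\le K,\qquad \Theta_{\xi_j}(x_0,r)\le K\big(1+\Theta_u(x_0,r)\big)
\end{equation}
for all $x_0\in\partial\Omega$ and all $r$ small in terms of $\Omega$.

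The choice $Z_j=\mathbb P(q)\partial_j\phi(x)$, used by Altuntas \cite{Al} for the clamped problem, shows with (\ref{GN}) that $({\rm H}_K)$ always holds for some $K=K(\Omega,N,\phi)$. In \S5 we will make a different choice. \emph{In this section all constants depend only on $\Omega$ and $K$.}

Given $x_0\in\partial\Omega$, move $x_0$ to the origin and the inner normal to $e_n$. Flatten the boundary by $F(x)=F_{x_0}(x)=(x',x_n+\beta(x'))$, where $\beta(0)=0$ and $\nabla\beta(0)=0$. Let $x^*=(x',-x_n)$, and let $v$ be the odd extension of $(u-\phi)\circ F$. Then $v\in W^{2,2}$ near the origin, and
$$\Theta_v(0,r)\le C\big(\Theta_u(x_0,2r)+r^2\big),\qquad \Theta_u(x_0,r)\le C\big(\Theta_v(0,2r)+r^2\big).$$
Call a vector field \emph{symmetric} if $X(x^*)=X(x)^*$.

\begin{lemma}\label{almost}
If $r$ is small and $X\in C_0^\infty(B_r,\R^n)$ is symmetric, with $r^{-1}|X|+|\nabla X|+r|\nabla^2X|\le1$, then
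$$r^{4-n}|\Q(v,X)|\le Cr\big(1+\Theta_u(x_0,2r)\big).$$
\end{lemma}

\begin{proof}
Write $\Theta=\Theta_u(x_0,2r)$. The field $Y=F_*X$ is tangent to $\partial\Omega$, so (\ref{stat}) applies with $Z=Y^jZ_j$. Since
$$|\Delta(Y^j\xi_j)|\le C\big(r|\nabla^2\xi|+|\nabla\xi|+r^{-1}|\xi|\big),$$
(\ref{HK}) gives $r^{4-n}|\Q(u,Y)|\le Cr(1+\Theta)$. Next, $\Theta_\phi(x_0,2r)\le Cr^2$, so replacing $u$ by $u-\phi$ changes $r^{4-n}\Q$ by at most $C(r\Theta^{1/2}+r^2)$. Finally, $|DF-I|\le Cr$ on $B_r$ and the higher derivatives of $F$ are bounded. Hence the change of variables alters the integrand by at most $Cr(|\nabla^2v|+r^{-1}|\nabla v|)^2$. The two half balls contribute equally to $\Q(v,X)$.
\end{proof}

We need the identity behind the monotonicity formula of \cite{CWY,An}, in polar form. For a center $z$ write $v(t,\omega)=v(z+e^t\omega)$. Let primes denote $t$-derivatives and $\|\cdot\|$ the norm of $L^2(S^{n-1})$. Set $s=\|v'\|^2$ and
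\begin{align*}
T&=\|\Delta_\omega v\|^2+2(n-4)\|\nabla_\omega v\|^2,\qquad A=\|v''\|^2+\|\nabla_\omega v'\|^2+(n-2)s,\\
H&=T+s''+2(n-4)s'+(n^2-10n+20)s-3\|v''\|^2-2\|\nabla_\omega v'\|^2.
\end{align*}
Here $H$ is a distribution in $t$. We have
\begin{align*}
e^{4t}\Delta^2={}&\partial_t^4+2(n-4)\partial_t^3+(n^2-10n+20+2\Delta_\omega)\partial_t^2\\
&-2(n-4)(n-2-\Delta_\omega)\partial_t+\Delta_\omega^2-2(n-4)\Delta_\omega .
\end{align*}
For smooth $v$ this gives $2\langle e^{4t}\Delta^2v,v'\rangle=H'-4(n-4)A$, and moreover $\Q(v,X)=-2\int\Delta^2v\cdot(X\cdot\nabla v)$. Given $0\le\rho\in C_0^\infty(\R)$, put
$$\overline f(t)=\int\rho(\sigma-t)f(\sigma)\,d\sigma,\qquad X_t(x)=\rho(\log|x-z|-t)\,|x-z|^{4-n}(x-z).$$
By approximation, every $v\in W^{2,2}$ satisfies
\begin{equation}\label{mono}
\overline H\,'(t)=4(n-4)\overline A(t)-\Q(v,X_t),\qquad
|\overline H(t)-\overline T(t)|\le C_\rho\int_{t+{\rm spt}\,\rho}A .
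\end{equation}
By Bochner's formula on the sphere, $\int_a^b(T+A)\,dt$ is comparable to the integral of $|x-z|^{4-n}|\nabla^2v|^2+|x-z|^{2-n}|\nabla v|^2$ over $\{e^a<|x-z|<e^b\}$. The field $X_t$ is symmetric if $z_n=0$.

\begin{lemma}\label{morrey}
There are $R_0>0$ and $C$, depending only on $\Omega$ and $K$, such that
\begin{equation}\label{mor}
\Theta_u(x,r)\le C\big(\Theta_u(x,R)+R\big)\qquad\text{for }x\in\overline\Omega,\ 0<r\le R\le R_0.
\end{equation}
Moreover, for every $x_0\in\partial\Omega$, the function $A$ associated with $v$ and $z=0$ is integrable near $t=-\infty$.
\end{lemma}

\begin{proof}
Following Struwe \cite[Appendix B]{St}, we first take a point $x_0\in\partial\Omega$ at which $\Theta_u(x_0,r)\to0$. Then $M=\sup_{r\le R}\Theta_u(x_0,r)$ is finite. Choose $\rho$ supported in $(-3,0)$ with $\rho=1$ on $[-2,-1]$. Put $t_0=\log(R/2)$ and $B=\Theta_u(x_0,R)+R(1+M)$. Lemma \ref{almost} and (\ref{mono}) give the monotonicity inequality
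\begin{equation}\label{mono2}
\big|\overline H\,'-4(n-4)\overline A\big|\le Ce^t(1+M)\qquad\text{for }t\le t_0.
\end{equation}
We have $\overline H(-\infty)=0$ and $|\overline H(t_0)|+\int_{t_0-3}^{t_0}(T+A)\le CB$. Integrating (\ref{mono2}), we find $\int_{-\infty}^{t_0}A\le CB$ and $|\overline H|\le CB$ on $(-\infty,t_0]$. By (\ref{mono}), also $\overline T\le CB$. Thus the scaled energy of $v$ on every dyadic annulus in $B_{R/2}$ is at most $CB$. Since $n>4$, summing over annuli gives $M\le CB$. If $R_0$ is small we can absorb $CRM$, and (\ref{mor}) follows at $x_0$.

Such points are dense in $\partial\Omega$ by (\ref{ae}), so (\ref{mor}) holds on all of $\partial\Omega$ by continuity. In particular $M<\infty$ and $\overline H$ is bounded at every boundary point, and then (\ref{mono2}) shows that $A$ is integrable.

For balls contained in $\Omega$ the same argument applies to $v=u$, with no error term. For general $x$, let $x_0$ be the nearest boundary point and $d=|x-x_0|$. Only the case $r,d<R/8$ remains, and there
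$$\Theta_u(x,r)\le C\Theta_u(x,\max\{r,d\})\le C\Theta_u(x_0,2\max\{r,d\})\le C\big(\Theta_u(x_0,R/2)+R\big).$$
Since $B_{R/2}(x_0)\subset B_R(x)$, this proves (\ref{mor}).
\end{proof}

\section{Boundary decay lemma}

In this section and the next, constants may depend on $\Omega$, $N$ and $\phi$.

\begin{lemma}\label{eps}
There are $\epsilon_1,\theta_1>0$ such that, if $u\in W_\phi$ is Navier stationary, $x_0\in\overline\Omega$ and $\Theta_u(x_0,R)+R\le\epsilon_1$, then $u$ is smooth on $\overline\Omega\cap B_{\theta_1R}(x_0)$, with $R^k|\nabla^ku|\le C_k$ there.
\end{lemma}

\begin{proof}
By (A) it suffices to treat $x_0\in\partial\Omega$.

\smallskip
\noindent{\it Step} 1. We show that, given $\delta>0$, we have $|u-\phi(x_0)|\le\delta$ on $\Omega_{R/4}(x_0)$ if $\epsilon_1$ is small. Using interior estimates for this purpose goes back to Qing \cite{Qi}. Let $x\in\Omega_{R/4}(x_0)$ have nearest boundary point $x_1$, and let $d=|x-x_1|$. Lemma \ref{morrey} gives $\Theta_u(x_1,2d)\le C\epsilon_1$. Hence $|\nabla u|\le C/d$ on $B_{d/2}(x)$ by (A), while Poincar\'e's inequality gives $d^{-n}\int_{\Omega_{2d}(x_1)}|u-\phi|^2\le C\epsilon_1$. Together these imply $|u(x)-\phi(x)|\le C\epsilon_1^{1/(n+2)}$, which is enough.

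Near $\phi(x_0)$ the manifold $N$ is a graph over its tangent space. After a rigid motion we can therefore write $u=(w,f(w))$ and $\phi=(w_0,f(w_0))$, where $f(0)=0$ and $Df(0)=0$. Set
$$q=\Delta w+Df(w)^T\Delta(f(w)),\qquad G=|\nabla w|+|\Delta w|^{1/2}.$$
Testing condition (i) with $V=(\zeta,Df(w)\zeta)$ gives
\begin{equation}\label{EL}
\int_\Omega\big(q\cdot\Delta\zeta+b_1\cdot\nabla\zeta+b_0\cdot\zeta\big)=0
\end{equation}
for all $\zeta\in W^{2,2}\cap W^{1,2}_0\cap L^\infty$ supported in $B_{R/4}(x_0)$. Here $b_1=2\nabla(Df(w))^T\Delta(f(w))$ and $b_0=\Delta(Df(w))^T\Delta(f(w))$, so that
\begin{equation}\label{growth}
|q-\Delta w|\le C\delta G^2,\qquad|b_1|\le CG^3,\qquad|b_0|\le CG^4.
\end{equation}

\noindent{\it Step} 2. Let $v$ now be the odd extension of $(w-w_0)\circ F$ to $B_{R/8}$. We may assume $R\le\delta$, so that $|v|\le C\delta$. Given $\zeta\in W_0^{2,2}\cap L^\infty(B_{R/8})$, we use $\zeta(x)-\zeta(x^*)$, composed with $F^{-1}$, in (\ref{EL}). With $g=1+|\nabla v|+|\nabla^2v|^{1/2}$ this yields
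\begin{equation}\label{ELv}
\Big|\int\Delta v\cdot\Delta\zeta\Big|\le C\int\Big((\delta g^2+g)|\nabla^2\zeta|+g^3|\nabla\zeta|+g^4|\zeta|\Big).
\end{equation}

\noindent{\bf Claim.} There is $\theta\in(0,\frac14)$ such that the following holds for small $\delta$. If $B_r(z)\subset B_{R/8}$ and $\lambda^2:=\Theta_v(z,r)+r^2\le\delta$, then $\Theta_v(z,\theta r)+(\theta r)^2\le\theta\lambda^2$.

\smallskip
Let $V(x)=\lambda^{-1}(v(z+rx)-c)$, where $c$ is the mean of $v$ on $B_r(z)$. Then $\|V\|_{W^{2,2}(B_1)}\le C$ and $\lambda\|V\|_\infty\le C\delta$. By (\ref{GN}), $r^{4-n}\int_{B_r(z)}g^4\le C\lambda^2$. We rescale (\ref{ELv}) and use $r\le\lambda$ and $\|\nabla\zeta\|_4^2\le C\|\zeta\|_\infty\|\nabla^2\zeta\|_2$. For $\zeta\in W^{2,2}_0\cap L^\infty(B_1)$ with $\|\nabla^2\zeta\|_2\le1$ we obtain
\begin{equation}\label{ELV}
\Big|\int_{B_1}\Delta V\cdot\Delta\zeta\Big|\le C\Big(\delta+\lambda^{1/2}+(\lambda\|\zeta\|_\infty)^{1/2}+\lambda\|\zeta\|_\infty\Big).
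\end{equation}
Suppose the claim fails along a sequence with $\delta_i\to0$. We may assume $V_i\rightharpoonup V_\infty$ in $W^{2,2}(B_1)$. By (\ref{ELV}), $\Delta^2V_\infty=0$. Now take $\zeta$ to be a fixed multiple of $\eta(V_i-V_\infty)$, with a cut-off function $\eta$. Then $\lambda_i\|\zeta\|_\infty\to0$, and we get $\int\eta|\Delta(V_i-V_\infty)|^2\to0$. So the convergence is strong in $W^{2,2}_{\rm loc}$. Interior estimates for biharmonic functions give $\Theta_{V_\infty}(0,\theta)\le C(n)\theta^2$. This is a contradiction if $(C(n)+1)\theta<1$, and the claim is proved.

We fix $\delta$, take $\epsilon_1$ small and iterate. This gives $\Theta_v(z,r)+r^2\le Cr/R$ for $z\in B_{R/16}$ and $r\le R/16$.

\smallskip
\noindent{\it Step} 3. Rescale so that $R=1$. For $a\le\frac1{32}$, let $g$ now denote $1+G$ on $\Omega_a(x_0)$, extended by zero. Step 2 and (\ref{GN}) show that $r^{-n}\int_{B_r}g^4\le Cr^{-3}$ for all balls $B_r\subset\R^n$.

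Let $I_\alpha$ be the Riesz potential of order $\alpha$. The standard scale invariant bounds for the Green function of the Laplacian give
$$|\zeta|\le CI_2(|\Delta\zeta|),\qquad|\nabla\zeta|\le CI_1(|\Delta\zeta|)\qquad\text{for }\zeta\in W^{2,2}\cap W_0^{1,2}(\Omega).$$
Let $\eta\in C_0^\infty(B_a(x_0))$. We apply the second bound to $\eta(w-w_0)$. We also test (\ref{EL}) with $\eta\zeta$, where $\zeta$ vanishes on $\partial\Omega$ and $\Delta\zeta\in C_0^\infty(\Omega)$ is arbitrary. The result is
$$|\nabla(\eta(w-w_0))|\le CI_1(g^2),\qquad|\eta q|\le CI_1(g^3)+CI_2(g^4).$$
Let $m$ be the maximal function of $g^4$. Hedberg's argument \cite{He} gives, for the three potentials above,
$$I_\alpha(g^b)\le C\int_0^\infty r^{\alpha-1}\min\{m,r^{-3}\}^{b/4}\,dr=Cm^{b/4-\alpha/3}.$$
With (\ref{growth}) we conclude that $g^4\le C(1+m^{5/6})$ where $\eta=1$. So if $g^4\in L^p$ for some $p\ge1$, the weak type maximal inequality puts $g^4$ in $L^{11p/10}$ on any smaller ball. By iteration, $G$ is bounded in $L^p(\Omega_{1/64}(x_0))$ for every $p<\infty$.

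Equation (\ref{EL}) says that $\Delta q={\rm div}\,b_1-b_0$ with $q=0$ on $\partial\Omega$. In addition,
$$\Delta w=\big(I+Df^TDf\big)^{-1}\big(q-Df^TD^2f(\nabla w,\nabla w)\big),\qquad w=w_0\ \text{ on }\partial\Omega.$$
The $L^p$ theory of the Laplacian first gives $w\in W^{2,p}$ for all $p$, locally up to the boundary. If $w\in W^{k,p}$ for all $p$, with $k\ge2$, it then gives $q\in W^{k-1,p}$ and $w\in W^{k+1,p}$. All bounds are uniform, and the lemma follows.
\end{proof}

Theorem \ref{reg}(a) is an immediate consequence of Lemma \ref{eps} and (\ref{ae}).

\section{Proof of Theorem \ref{reg}(b)}

Let $u$ minimize $E_2$ in $W_\phi$. We use defect measures, as Lin \cite{Li} did for harmonic maps and Scheven \cite{Sc} for biharmonic maps in the interior.

Let $\Pi=\{x_n=0\}$. For $x_i\in\partial\Omega$ and $r_i\downarrow0$ define, on larger and larger parts of $\R^n_+$,
$$u_i(x)=u(F_{x_i}(r_ix)),\qquad\phi_i(x)=\phi(F_{x_i}(r_ix)).$$
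Let $v_i$ be the odd extension of $u_i-\phi_i$. By Lemma \ref{morrey}, $\limsup_i\Theta_{v_i}(z,r)\le C(u)$ for all $z$ and $r$. After passing to a subsequence, $\phi_i$ converges smoothly to a constant $p\in N$, $v_i\rightharpoonup v$ in $W^{2,2}_{\rm loc}(\R^n)$, and
$$|\Delta v_i|^2dx\rightharpoonup|\Delta v|^2dx+\mu,\qquad|\nabla^2v_i|^2dx\rightharpoonup|\nabla^2v|^2dx+\mu.$$
The two defect measures agree by integration by parts.

Let $\mathcal B$ be the set of all pairs $(v,\mu)$ obtained in this way. It is invariant under $(v,\mu)\mapsto(v(z+r\,\cdot),r^{4-n}\mu(z+r\,\cdot))$ for $z\in\Pi$ and $r>0$. By a diagonal argument it is closed under strong local convergence of $v$ together with weak convergence of $\mu$. Lemma \ref{almost} shows that
\begin{equation}\label{Qzero}
\Q(v_i,X)\to0\quad\text{for symmetric }X\in C_0^\infty(\R^n,\R^n),
\end{equation}
uniformly for $X$ bounded in $C^2$ and supported in a fixed ball. By Lemma \ref{eps} there is $\epsilon_2>0$ such that, for $z\in\R^n_+$,
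\begin{equation}\label{smooth}
\limsup_i\Theta_{v_i}(z,r)<\epsilon_2\ \text{ for some }r>0\quad\Longrightarrow\quad u_i\text{ converges smoothly near }z.
\end{equation}

Next we restate minimality. For $q\in N$ near $p$, choose diffeomorphisms $\Psi(q,\cdot)$ of $N$, smooth in $q$, with $\Psi(q,p)=q$ and $\Psi(p,\cdot)={\rm id}$. Write $u_i=\Psi(\phi_i,U_i)$. Then $U_i=p$ on $\Pi$, and $U_i-u_i\to0$ in $W^{2,2}_{\rm loc}$. Suppose $W_i$ is a bounded sequence in $W^{2,2}(B_R^+,N)$, with $W_i=p$ on $\Pi$ and $W_i=U_i$ near $\partial B_R$. Comparing $u_i$ with $\Psi(\phi_i,W_i)$, we get
\begin{equation}\label{min}
\int_{B_R^+}\big(|\nabla^2U_i|^2-|\nabla^2W_i|^2\big)=\int_{B_R^+}\big(|\Delta U_i|^2-|\Delta W_i|^2\big)\le o(1).
\end{equation}
The equality follows by odd reflection of $U_i-p$ and $W_i-p$ and integration by parts.

\begin{lemma}\label{compact}
Every pair $(v,\mu)\in\mathcal B$ has $\mu=0$.
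\end{lemma}

\begin{proof}
Suppose $\mu\ne0$.

\smallskip
\noindent{\it Step} 1. We reduce to a flat defect measure. By (B), $\mu$ is supported in $\Pi$. Since $\mu(B_r(z))\le Cr^{n-4}$, (\ref{ae}) shows that $\Theta_v(z,r)\to0$ for $\mu$-a.e.\ $z$. Fix such a point $z\in{\rm spt}\,\mu$. By (\ref{smooth}), $\liminf_{r\to0}r^{4-n}\mu(B_r(z))>0$. We claim that the limit exists.

Form $T_i,A_i,H_i$ from $v_i$ with center $z$. Along a subsequence, $T_i\,dt$ and $A_i\,dt$ converge to measures $\mathcal T$ and $\mathcal A$ on $\R$. Since $\limsup_i|\overline H_i(t)|$ is bounded independently of $t$, (\ref{mono}) and (\ref{Qzero}) imply $\mathcal A(\R)<\infty$. For any $\rho$ they also give
$$|\overline{\mathcal T}(t_2)-\overline{\mathcal T}(t_1)|\le C_\rho\,\mathcal A\big((-\infty,t_2+C_\rho]\big)\qquad\text{for }t_1<t_2.$$
Hence $\overline{\mathcal T}(t)$ converges as $t\to-\infty$. Moreover,
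$$\big|e^{4t}\|\Delta v_i\|^2-T_i\big|\le C\big(A_i+\sqrt{A_iT_i}+\|\nabla_\omega v_i\|^2\big).$$
Since $\nabla v_i\to\nabla v$ in $L^2_{\rm loc}$ and $\Theta_v(z,r)\to0$, it follows that
$$\lim_{t\to-\infty}\int\rho(\log|x-z|-t)\,|x-z|^{4-n}\,d\mu(x)$$
exists for every $\rho$. This limit is a positive, translation invariant functional of $\rho$, so it equals $c\int\rho$. Therefore $r^{4-n}\mu(B_r(z))\to c/(n-4)$, as claimed.

Preiss' theorem \cite{P} states that a Radon measure whose $(n-4)$-density exists and is positive and finite almost everywhere is $(n-4)$-rectifiable. Blowing up at a typical point, we find $(0,\vartheta\,\HH^{n-4}\llcorner P)\in\mathcal B$ for some $\vartheta>0$ and some $(n-4)$-dimensional subspace $P\subset\Pi$.

\smallskip
\noindent{\it Step} 2. Take a sequence producing this pair, and write $x=(z,y)\in P\times\R^4_+$. By (\ref{smooth}), $U_i\to p$ smoothly away from $P$. Fix a small $\delta>0$. Let $\eta$ be a cut-off function supported in $\{|z|<4,\ \delta/4<|y|<3\delta\}$ and equal to $1$ on $\{|z|\le3,\ \delta/2\le|y|\le2\delta\}$. Then $\widetilde U_i=\pi_N(U_i+\eta(p-U_i))$ differs from $U_i$ by $o(1)$ in $W^{2,2}$.

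Choose $\ell\in C^\infty(P,[0,1])$ that vanishes exactly on $\{|z|\le1\}$ and equals $1$ for $|z|\ge2$. Put $W_i=\widetilde U_i$ outside the cylinder $\{|z|<3,\ |y|<\delta\}$. Inside it, put
$$W_i(z,y)=\begin{cases}\widetilde U_i\big(z,y/\ell(z)\big)&\text{if }|y|<\delta\ell(z),\\ p&\text{otherwise.}\end{cases}$$
In the first case the chain rule gives
$$\ell^2|\nabla^2W_i|\le(1+C\delta)|\nabla^2\widetilde U_i|+C|\nabla\widetilde U_i|,\qquad\ell|\nabla W_i|\le C|\nabla\widetilde U_i|,$$
with the right sides evaluated at $(z,y/\ell)$. The substitution $y=\ell y'$ has Jacobian $\ell^4$, so these derivatives are square integrable. The map $W_i$ is locally of class $W^{2,2}$ off the set $\{|z|=1,\ y=0\}$, which has codimension five and is therefore removable. Thus $W_i$ is admissible in (\ref{min}), with $R=5$.

The energy over $\{|z|<1\}$ has been removed from the cylinder, and $\nabla\widetilde U_i\to0$ in $L^2$. Hence
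$$\liminf_i\int_{B_5^+}\big(|\nabla^2U_i|^2-|\nabla^2W_i|^2\big)\ge\frac\vartheta2\,\HH^{n-4}(P\cap B_1)-C\vartheta\delta .$$
For small $\delta$ this contradicts (\ref{min}).
\end{proof}

\noindent{\bf Proof of Theorem \ref{reg}(b).} We now regard $\mathcal B$ as a set of maps. By Lemma \ref{compact} and a diagonal argument, it is sequentially compact in $W^{2,2}_{\rm loc}$. For $v\in\mathcal B$ let
$$\Sigma(v)=\{z\in\R^n:\ \Theta_v(z,r)\ge\epsilon_2\text{ for all }r>0\}.$$
This set is closed, and it is $\HH^{n-4}$-null by (\ref{ae}). By (\ref{smooth}) it contains all limits of singular points of the maps $u_i$. If $v^j\to v$ in $\mathcal B$, it contains all limits of points of $\Sigma(v^j)$.

Blow-ups of $u$ at a fixed boundary point are homogeneous of degree zero, because $A$ is integrable by Lemma \ref{morrey}. The same is true of blow-ups of any $v\in\mathcal B$ at a point of $\Pi$, by (\ref{mono}) and (\ref{Qzero}).

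We can thus run Federer's dimension reduction \cite{F} inside $\Pi$. Suppose $\HH^d(\mathcal S(u)\cap\partial\Omega)>0$ for some $d>n-5$. Blowing up at a point of positive upper $\HH^d_\infty$-density gives a homogeneous $v^0\in\mathcal B$ with $\HH^d(\Sigma(v^0)\cap\Pi)>0$. Suppose $v^j$ has these properties and is invariant along a $j$-dimensional subspace of $\Pi$, where $j\le n-5$. Blowing up at a density point outside that subspace gives such a map $v^{j+1}$ with one more invariant direction. In the end $\Sigma(v^{n-4})$ contains an $(n-4)$-plane, which is impossible. Together with (B), this proves the dimension bound.

Let $n=5$. If singular points $y_i\ne x_0$ converged to some $x_0\in\partial\Omega$, then blowing up at $x_0$ with $r_i=|y_i-x_0|$ would give a homogeneous $v$ for which $\Sigma(v)$ contains a ray. This contradicts $\HH^1(\Sigma(v))=0$. By (B), singular points do not accumulate in $\Omega$ either. So $\mathcal S(u)$ is finite. \hfill$\Box$

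\begin{remark}\label{disc}
A minimizer is discontinuous at each point $x_0\in\mathcal S(u)\cap\partial\Omega$. Otherwise its blow-up at $x_0$ would be $v=0$, and Lemma \ref{compact} and (\ref{smooth}) would make $x_0$ a regular point.
\end{remark}

\section{Proof of Theorem \ref{main}}

Let $T^4=\R^4/2\pi\mathbb Z^4$, and let $|y|$ be the distance from $y\in T^4$ to $0$. Embed $T^4$ in $\R^5$ as a hypersurface, and let $\Omega$ be a tubular neighborhood of it. Normal coordinates $(\theta,t)$ identify $\overline\Omega$ with $T^4\times[0,1]$.

We will first choose a large number $\Lambda\ge20$, then a large integer $k$, and finally the set $\mathcal U$. \emph{In this section $C$ denotes constants that are independent of all three.}

\medskip
\noindent{\it Step} 1. {\it The target.} With coordinates $(y,h)$ on $T^4\times\R$, let
\begin{align*}
\mathcal R&=\big(T^4\times[-1,\Lambda+1]\big)\setminus\big\{4|y|^2+\tfrac14(h-4)^2<1\big\},\\
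\mathcal R_0&=\big(T^4\times[-\tfrac12,\Lambda+\tfrac12]\big)\setminus\big\{|y|<1,\ \tfrac32<h<\tfrac{13}2\big\}.
\end{align*}
Then $\mathcal R_0$ lies in the interior of $\mathcal R$, and
\begin{equation}\label{hole}
\mathcal R\cap\big\{|y|\le\tfrac14,\ 3\le h\le5\big\}=\emptyset.
\end{equation}
Choose a smooth function $\gamma$ with $0$ as a regular value, $\{\gamma\ge0\}=\mathcal R$, and $\gamma=1$ on $\mathcal R_0$. The double of $\mathcal R$,
$$N_0=\{(y,h,s):\ s^2=\gamma(y,h)\},$$
is a compact five-manifold without boundary. Fix $a\in C_0^\infty((2,6))$ with $0\le a\le1$ and $a=1$ on $[3,5]$. Put $\varepsilon=\Lambda^{3/2}k^{-2}$ and
$$\iota(y,h,s)=\Big(h,\ \varepsilon s,\ \big(\varepsilon e^{\ii y_l}\big)_{l=1}^4,\ \big(\varepsilon a(h)e^{\ii ky_l}\big)_{l=1}^4\Big)\in\R^2\times\mathbb C^4\times\mathbb C^4=\R^{18}.$$
This is an embedding of $N_0$, and we set $N=\iota(N_0)$. The set $\mathcal U$ will be a small $C^3$-neighborhood of the boundary map
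$$\phi_0(\theta,0)=\iota(\theta,0,1),\qquad\phi_0(\theta,1)=\iota(\theta,\Lambda,1).$$

\noindent{\it Step} 2. {\it A competitor that is singular at one boundary point.} Let $\varrho^2=\sum_l2(1-\cos\theta_l)$, which is comparable to $|\theta|^2$. Choose $\sigma\in C_0^\infty((1,7))$ with $\sigma=1$ on $[\frac32,\frac{13}2]$. Choose a smooth $\kappa:[0,\infty)\to[0,1]$ with $\kappa=1$ on $[0,1]$ and $\kappa=0$ on $[2,\infty)$. Define
$$h^0=\frac{\Lambda t}{\sqrt{t^2+(1-t)\varrho^2}},\qquad y^0=\theta+\sigma(h^0)\,\kappa(|\theta|)\frac{\theta}{|\theta|}.$$
Then $0\le h^0\le\Lambda$, and
\begin{equation}\label{layer}
h^0\le7\quad\Longrightarrow\quad t\le C|\theta|/\Lambda.
\end{equation}
Both maps are smooth away from the boundary point $(\theta,t)=(0,0)$. If $d$ is the distance to that point, then for $j=1,2$ we have $|\nabla^jh^0|\le C\Lambda d^{-j}$ and, by (\ref{layer}), $|\nabla^jy^0|\le C\Lambda^jd^{-j}$. Where $\sigma(h^0)=1$ we have $|y^0|\ge1$, so $(y^0,h^0)$ takes values in $\mathcal R_0$. Since $d^{-4}$ is integrable in dimension five, $u^0=\iota(y^0,h^0,1)$ belongs to $W_{\phi_0}$.

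Let $k\to\infty$ with $\Lambda$ fixed. Since $\varepsilon k\to0$ and $\varepsilon^2k^4=\Lambda^3$,
$$E_2(u^0)\to\int_\Omega|\Delta h^0|^2+\Lambda^3\sum_{l=1}^4\int_\Omega a(h^0)^2|\nabla y^0_l|^4 .$$
Near any point where $a(h^0)\ne0$ we have $\sigma(h^0)=1$, and hence $|\nabla y^0|\le C/|\theta|$. By (\ref{layer}), the limit is at most
$$C\Lambda^2+C\Lambda^3\int_{T^4}|\theta|^{-4}\,\frac{|\theta|}\Lambda\,d\theta\le C\Lambda^2.$$
We fix $k$ so large that $E_2(u^0)\le C\Lambda^2$ and $\varepsilon\Lambda\le1$.

For $\phi$ close to $\phi_0$, add to $u^0$ a $C^2$-small extension of $\phi-\phi_0$ and project onto $N$. This gives an element of $W_\phi$ with energy at most $E_2(u^0)+1$. From now on $\phi\in\mathcal U$, and $u=\iota(y,h,s)$ is any minimizer in $W_\phi$. By the $W^{2,2}$ estimate for the Laplacian,
\begin{equation}\label{global}
\|u\|_{W^{2,2}(\Omega)}^2\le C\Lambda^2 .
\end{equation}

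\noindent{\it Step} 3. {\it A uniform density bound.} We check $({\rm H}_K)$ with $K\le C$. In the collar, $|\nabla\phi_0|+|\nabla^2\phi_0|\le C\varepsilon$. Let $\chi$ be the sum of two translates of a fixed bump function, with $\chi(0)=\chi(\Lambda)=1$ and support in $(-\frac12,\frac12)\cup(\Lambda-\frac12,\Lambda+\frac12)$. For $h\in{\rm spt}\,\chi$ we have $\gamma=1$ and $a=0$. Hence
$$Z_j^0=\chi(h)\sum_{l=1}^4\partial_j\theta_l(x)\,\frac{\partial\iota}{\partial y_l}$$
is a smooth field tangent to $N$, and $Z^0_j(x,\phi_0(x))=\partial_j\phi_0(x)$ in the collar.

Let $Y_l=\varepsilon e^{\ii y_l}$. Like $h$, these are components of $u$. The only nonzero components of $\xi_j=Z_j^0(x,u)$ are $\ii\,\chi(h)\,\partial_j\theta_l\,Y_l$. Therefore $|\xi_j|\le C$, $|\nabla\xi_j|\le C(1+|\nabla u|)$, and
$$|\nabla^2\xi_j|\le C\big(1+|\nabla u|+|\nabla^2u|+|\nabla h||\nabla Y|+\varepsilon|\nabla h|^2\big).$$
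By (\ref{GN}), the integrals of $|\nabla h|^4$ and $|\nabla Y|^4$ over $\Omega_r(x_0)$ are at most $C\Lambda^2r\,\Theta_u(x_0,r)$ and $C\varepsilon^2r\,\Theta_u(x_0,r)$, respectively. As $\varepsilon\Lambda\le1$, we obtain (\ref{HK}) for these fields with $K\le C$.

For the datum $\phi$ we take
$$Z_j(x,q)=Z_j^0(x,q)+\mathbb P(q)\big(\partial_j\phi(x)-Z^0_j(x,\phi(x))\big).$$
The expression in parentheses tends to $0$ in $C^2$ as $\phi\to\phi_0$ in $C^3$. So $({\rm H}_K)$ holds with $K\le C$ once $\mathcal U$ is small enough, depending on $N$. Lemma \ref{morrey} and (\ref{global}) now give
\begin{equation}\label{density}
\Theta_u(x,r)\le C\Lambda^2\qquad\text{for all }x\in\overline\Omega\text{ and }r\le R_0.
\end{equation}

\noindent{\it Step} 4. {\it Interior singularities carry no winding.} Let $b\in\mathcal S(u)\cap\Omega$. Choose $r\le R_0/2$ so that $B_{2r}(b)$ lies in $\Omega$ and contains no other singular point. Let $J=\{x:\ 3<h(x)<5\}$. On $J$,
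$$|\Delta u|^2\ge\sum_l\big|\Delta(\varepsilon e^{\ii ky_l})\big|^2\ge\Lambda^3\sum_l|\nabla y_l|^4 ,$$
so (\ref{density}) gives
\begin{equation}\label{ybound}
\int_{B_r(b)\cap J}|\nabla y|^4\le C\Lambda^{-1}r.
\end{equation}

For $h$ we use a local form of Maz'ya's inequality for positive functions \cite{Ma}. Let $f=h+2$, so that $1\le f\le\Lambda+3$. Let $\eta\in C_0^\infty(B_{2r}(b))$ satisfy $\eta\ge0$, $\eta=1$ on $B_r(b)$ and $|\nabla\eta|\le C/r$. Integration by parts gives
$$\int\eta^4\frac{|\nabla f|^4}{f^2}=\int\frac1f\,{\rm div}\big(\eta^4|\nabla f|^2\nabla f\big)\le C\int\Big(\eta^4\frac{|\nabla f|^2}f|\nabla^2f|+\eta^3|\nabla\eta|\frac{|\nabla f|^3}{f}\Big).$$
(At a boundary point an extra term containing $\partial h/\partial\nu$ would appear here.) By Young's inequality and (\ref{density}),
\begin{equation}\label{hbound}
\int_{B_r(b)\cap J}|\nabla h|^4\le C\int\big(\eta^4|\nabla^2f|^2+|\nabla\eta|^4f^2\big)\le C\Lambda^2r.
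\end{equation}
By (\ref{ybound}), (\ref{hbound}) and H\"older's inequality, there is a sphere $S_b$ centered at $b$, of radius between $r/2$ and $r$, such that
\begin{equation}\label{jac}
\int_{S_b\cap J}|\nabla h||\nabla y|^3\,d\HH^4\le C\Lambda^{1/2}\Lambda^{-3/4}=C\Lambda^{-1/4}.
\end{equation}

Since $S_b$ is simply connected, $(y,h)$ lifts to a smooth map $S_b\to\R^4\times\R$. Let $\alpha$ be the pull-back of the normalized volume form of $S^3$ under $y\mapsto y/|y|$. Fix $\omega\in C_0^\infty((3,5))$ with $\int\omega=1$. For $m\in2\pi\mathbb Z^4$, the form $\omega(h)\,dh\wedge\alpha(y-m)$ is smooth and closed off the segment $\{m\}\times[3,5]$, and has period $\pm1$ on spheres around that segment. Its integral over the lift is therefore, up to sign, the winding number of the lift about $(m,4)$.

By (\ref{hole}), $|y-m|\ge\frac14$ on $S_b\cap J$. So (\ref{jac}) bounds this winding number by $C\Lambda^{-1/4}$. We fix $\Lambda$ so large that this is less than $1$. Then all these winding numbers vanish.

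\medskip
\noindent{\it Step} 5. {\it Conclusion.} Suppose $\mathcal S(u)\cap\partial\Omega=\emptyset$. Then $\mathcal S(u)$ is a finite subset of $\Omega$, and we may take the spheres $S_b$ to bound disjoint balls. In each ball, replace $(y,h)$ by the projection of a Lipschitz extension of the lift. This gives a Lipschitz map $\Phi:\overline\Omega\to T^4\times\R$.

Outside the balls, $\Phi$ omits the point $(0,4)$, by (\ref{hole}). Its Brouwer degree at that point is thus the sum over $b$ and $m$ of the winding numbers from Step 4, which is $0$.

On the other hand, on the two components of $\partial\Omega$ the map $\Phi$ is uniformly close to $\theta\mapsto(\theta,0)$ and $\theta\mapsto(\theta,\Lambda)$. Its degree is therefore constant on $T^4\times(3,5)$, and by Stokes' theorem it equals
$$(2\pi)^{-4}\int_\Omega\Phi^*\big(\omega(h)\,dh\wedge dy_1\wedge\dots\wedge dy_4\big)=\pm(2\pi)^{-4}\int_{\{t=1\}}\Phi^*(dy_1\wedge\dots\wedge dy_4)=\pm1 .$$
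This contradiction shows that $\mathcal S(u)$ meets $\partial\Omega$. By Remark \ref{disc}, $u$ is discontinuous there. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Corollary \ref{cone}.} Blow up a minimizer from Theorem \ref{main} at a singular boundary point, as in \S4. The limit $v$ is homogeneous and $0\in\Sigma(v)$. Hence $\psi=p+v:\R^5_+\to N$ is nonconstant, and it equals $p$ on $\Pi$. The cone $\Sigma(v)$ is $\HH^1$-null, so it is $\{0\}$. By Lemma \ref{compact} and (\ref{smooth}), $U_i\to\psi$ in $W^{2,2}_{\rm loc}$, and smoothly away from the origin.

Let $W$ be an $N$-valued $W^{2,2}_{\rm loc}$ map with $W=p$ on $\Pi$ and $W=\psi$ outside $B_R$. Let $\eta$ be a smooth function with $\eta=0$ on $B_{2R}$ and $\eta=1$ outside $B_{3R}$. Applying (\ref{min}) on $B_{4R}^+$ to $W_i=\pi_N(W+\eta(U_i-\psi))$ and letting $i\to\infty$, we see that $\psi$ is minimizing.

As in (\ref{min}), for constant values on a flat boundary it is equivalent to minimize $\int|\Delta u|^2$ or $\int|\nabla^2u|^2$. Minimality for the second functional passes to $\R^{n-5}\times\R^5_+$ by Fubini's theorem. \hfill$\Box$

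\end{document}
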